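# A short proof of Hafouta's moment and Edgeworth theorems in a random dynamical environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hafouta proved moment asymptotics and quenched Edgeworth expansions of all orders for processes governed by a random complex Ruelle–Perron–Frobenius (RPF) theorem. We give a short proof of both results. It uses only elementary complex analysis, Birkhoff's ergodic theorem and Esseen's smoothing inequality. The proof shows that three of the original hypotheses are unnecessary, among them ergodicity of the environment. It also improves the remainder in the higher-order expansion from $o(n^{-d/2})$ to $O(n^{-(d+1)/2})$.

## 1. Introduction

### Previous work

Edgeworth expansions were obtained by spectral methods by Nagaev [N] for Markov chains and by Coelho and Parry [CP] for subshifts of finite type. General versions are due to Fernando and Liverani [FL] and to Fernando and Pène [FP]. For random environments, the moment asymptotics and the expansions of all orders are the two main results of Hafouta [H1, Theorems 2.2 and 2.5]. His proof adapts that of [FL].

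Later work offers a second route to the estimate of the characteristic function near zero. Dolgopyat and Hafouta [DH] derive it from bounds on the derivatives of the logarithm of the characteristic function. Their criterion is developed in [H2, H3] and is used in the recent paper of Hafouta, Pathirana and Williams [HPW]. It allows finite smoothness and slowly growing variance, which are not at issue here.

Both routes first expand a logarithm, then expand its exponential, and then regroup the terms. To obtain the theorem of [H1] by the second route, one must still identify the coefficients and treat large frequencies. These are the simplest proofs I know of.

### What is new

We prove both theorems of [H1] directly from their hypotheses, using no lemma from the papers above. Esseen's inequality is retained. The other steps are replaced as follows.

| Step | In [H1] | Here |
|---|---|---|
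| Centering | Prove the three RPF identities, then differentiate | Take a ratio of two moment generating functions |
| Moments | Leibniz and Faà di Bruno formulas | The exponential series |
| Small frequencies | Nested Taylor expansions of the pressure, the amplitude, a logarithm and an exponential, and a separate Gaussian tail estimate | One Cauchy estimate, (10), which also covers the tail |
| Large frequencies | Induced map, Kac's lemma, returns located in prescribed windows, and a separate bound for an initial block | Count the visits to a set containing the starting point |

The shorter proof gives more.

* The a priori operator bounds in Assumptions 2.3(i) and 2.4(i) of [H1] are not needed.
* The higher-order expansions do not need ergodicity.
* Under the remaining hypotheses of [H1, Theorem 2.5(ii)], the remainder is $O(n^{-(d+1)/2})$.

Three clauses of the printed statements in [H1] are false as written. We prove their correct forms, and Section 4 shows that each correction is necessary. We do not revisit the verification of the hypotheses for particular systems.

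### Borrowed ideas

Treating $nz^2$ as a parameter independent of $z$ is a device from Perron's saddle-point method; see [O]. Estimates in an auxiliary variable also appear in the theory of independent sums [BR, §9]. Reading moments from a power series is familiar from Hwang's quasi-powers framework [Hw]. Splitting an operator product into blocks to improve its decay is used in [FL] and [H1]. For a single operator and $d=1$, an improved remainder of the above kind is in [FL].

## 2. Statements

Let $(\Omega,\mathcal F,\mathbb P,\theta)$ be an invertible probability-preserving system, with invariant $\sigma$-algebra $\mathcal I$. As in [H1], we are given the following objects, depending measurably on $\omega$:

* a probability space $(\mathcal E_\omega,\mu_\omega)$ carrying real random variables $S_n^\omega$ with $\mu_\omega(S_n^\omega)=0$;
* a Banach space $H_1^\omega$ of functions on $\mathcal E_\omega$ containing the constants, with $\|g\|_1\ge\sup|g|$ and $\|\mathbf 1\|_1=1$;
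* bounded operators $\mathcal A_z^\omega:H_1^\omega\to H_1^{\theta\omega}$, for $z\in\mathbb C$.

With $\mathcal A_z^{\omega,n}=\mathcal A_z^{\theta^{n-1}\omega}\cdots\mathcal A_z^\omega$, they are related by
$$
M_{\omega,n}(z):=\mu_\omega(e^{zS_n^\omega})=\mu_{\theta^n\omega}(\mathcal A_z^{\omega,n}\mathbf 1),\qquad z\in\mathbb C. \tag{1}
$$
In particular, $M_{\omega,n}$ is entire. The following hypotheses are Assumptions 2.1, 2.3(ii) and 2.4(ii) of [H1].

**(A)** There are constants $\rho,C>0$ and $\delta\in(0,1)$ with the following property. Almost surely, for $|z|<\rho$, there are $\lambda_\omega(z)\in\mathbb C\setminus\{0\}$, $h_\omega(z)\in H_1^\omega$ and $\nu_\omega(z)\in(H_1^\omega)^*$ such that $\nu_\omega(z)\mathbf 1=1$ and
$$
\Big\|\frac{\mathcal A_z^{\omega,n}g}{\prod_{j=0}^{n-1}\lambda_{\theta^j\omega}(z)}-\nu_\omega(z)(g)\,h_{\theta^n\omega}(z)\Big\|_1\le C\delta^n\|g\|_1
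\qquad(g\in H_1^\omega,\ n\ge1).
$$
These objects are measurable in $\omega$, analytic in $z$ and uniformly bounded. Also $\lambda_\omega(0)=1$, $h_\omega(0)=\mathbf 1$ and $\nu_\omega(0)=\mu_\omega$.

**(B$_r$)** For each compact $J\subset\mathbb R\setminus\{0\}$, almost surely $\sup_{t\in J}\|\mathcal A_{it}^{\omega,n}\|_1=o(n^{-r-1/2})$.

**(C$_r$)** The operators $\mathcal A_{it}^\omega$, $t\in\mathbb R$, also act boundedly between Banach spaces $H_2^\omega$ of functions which contain the constants and satisfy $\|g\|_2\ge\sup|g|$. There are positive random variables $K_\omega,D_\omega,C_\omega,N_\omega,\tau_\omega$ such that, almost surely,
$$
\|\mathcal A_{it}^{\omega,n}\|_2\le C_\omega n^{-\tau_\omega}\qquad\text{for } n\ge N_\omega \text{ and } K_\omega\le|t|\le D_\omega n^r .
$$

Write $[z^k]f$ for the $k$-th Taylor coefficient of $f$ at $0$. Near $z=0$, put
$$
\Pi_\omega=\log\lambda_\omega,\qquad W_\omega(z)=\mu_\omega(h_\omega(z)),\qquad p_{\omega,n}=\frac1n\sum_{j=0}^{n-1}\Pi_{\theta^j\omega}.
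$$
Let $\kappa_l=\mathbb E[\Pi_\omega^{(l)}(0)\mid\mathcal I]$, $\sigma^2=\kappa_2$ and $\zeta=\kappa_3$. When $\omega$ and $n$ are understood, we abbreviate
$$
p=p_{\omega,n},\qquad W=W_{\theta^n\omega},\qquad v=p''(0),\qquad q(z)=p(z)/z^2 .
$$
The number $v$ is called $\Pi_{\omega,n,2}$ in [H1].

### Theorem 1 (moments)

*Assume (A), and let $k\ge2$ and $m=\lfloor k/2\rfloor$.*

**(i)** *After decreasing the constant $\rho$, almost surely $\Pi_\omega$ is analytic and $|\Pi_\omega|\le1$ on $|z|\le\rho$. Moreover $\Pi_\omega(0)=\Pi_\omega'(0)=0$.*

**(ii)** *Let $\gamma_{k,n}(\omega)=n^{-m}\mu_\omega((S_n^\omega)^k)$. Both $\gamma_{k,n}(\omega)$ and $\gamma_{k,n}(\theta^{-n}\omega)$ converge, almost surely and in $L^\alpha$ for all $1\le\alpha<\infty$, to*
$$
\gamma_k=\frac{k!}{2^m\,m!}\,\sigma^{k}\quad(k=2m),\qquad
\gamma_k=\frac{k!}{3!\,2^{m-1}(m-1)!}\,\sigma^{k-3}\zeta\quad(k=2m+1).
$$
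*In particular $\gamma_2=\sigma^2$ and $\gamma_3=\zeta$, and the limits are constant if $\theta$ is ergodic.*

**(iii)** *Put $C^{(k)}_{\omega,n}(s)=\frac{k!}{s!}[z^k](Wp^s)$. There is a constant $c_k$ such that, almost surely,*
$$
\Big|\mu_\omega((S_n^\omega)^k)-\mu_{\theta^n\omega}\big(h^{(k)}_{\theta^n\omega}(0)\big)-\sum_{s=1}^{m}C^{(k)}_{\omega,n}(s)\,n^s\Big|\le c_k\delta^{n/2}. \tag{2}
$$
*Both $C^{(k)}_{\omega,n}(m)$ and $C^{(k)}_{\theta^{-n}\omega,n}(m)$ converge to $\gamma_k$. For $1\le s\le m$,*
$$
C^{(k)}_{\theta^{-n}\omega,n}(s)\longrightarrow\sum_{j=0}^k j!\binom kj\mu_\omega\big(h_\omega^{(k-j)}(0)\big)\sum_{m_2,\dots,m_j}\ \prod_{l=2}^j\frac{\kappa_l^{m_l}}{(l!)^{m_l}\,m_l!}. \tag{3}
$$
*The inner sum is over integers $m_l\ge0$ with $\sum m_l=s$ and $\sum lm_l=j$. These limits hold in the same senses as in (ii).*

### The Edgeworth polynomials

Suppose that $\sigma^2>0$ almost surely. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Define the Hermite polynomials by $\varphi^{(l)}=(-1)^l\mathrm{He}_l\,\varphi$. For $0\le j\le k$, put
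$$
b_{k,j}=\frac1{j!}\,[z^k]\Big(W(z)\big(q(z)-q(0)\big)^j\Big).
$$
Let $w=\max(v,\sigma^2/2)$. Since $v\to\sigma^2$, almost surely $w=v$ for all large $n$; the maximum only avoids small denominators for small $n$. For $k\ge1$, define
$$
P_{\omega,n,k}(x)=-\sum_{j=0}^k b_{k,j}\,w^{-(k+2j)/2}\,\mathrm{He}_{k+2j-1}(x/\sqrt w). \tag{4}
$$
This polynomial has degree at most $3k-1$. For large $n$, set
$$
G_{n,d}(x)=\Phi(x/\sqrt v)+\varphi(x/\sqrt v)\sum_{k=1}^d n^{-k/2}P_{\omega,n,k}(x),
$$
$$
\Delta_{n,d}=\sup_{x\in\mathbb R}\big|\mu_\omega(S_n^\omega\le x\sqrt n)-G_{n,d}(x)\big|.
$$

### Theorem 2 (Edgeworth expansions)

*Assume (A), and that $\sigma^2>0$ almost surely.*

**(i)** *Under (B$_{1/2}$), almost surely $\Delta_{n,1}=o(n^{-1/2})$.*

**(ii)** *Let $d\ge1$. Under (B$_{d/2}$) and (C$_{d/2}$), almost surely $\Delta_{n,d}=O(n^{-(d+1)/2})$. The implied constant may depend on $\omega$.*

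**(iii)** *The coefficients of $P_{\omega,n,k}$ are universal polynomials in $w^{-1/2}$ and the derivatives of $p$ and $W$ at $0$. The coefficients of $P_{\theta^{-n}\omega,n,k}$ converge almost surely. If $\operatorname{ess\,inf}\sigma^2>0$, in particular if $\theta$ is ergodic, they are bounded uniformly in $\omega$ and $n$, and they converge in $L^\alpha$ for all $1\le\alpha<\infty$.*

## 3. Proofs

Besides elementary complex analysis, we use two classical results.

**Birkhoff's theorem.** For a bounded measurable $f$, the ergodic averages of $f$ along $\theta$, and those along $\theta^{-1}$, converge almost surely to $\mathbb E[f\mid\mathcal I]$.

**Esseen's inequality** [F, XVI.3]. Let $F$ be a distribution function with mean zero. Let $G$ be a real function with $G(-\infty)=0$, whose derivative is a Schwartz function with $\int G'=1$ and $\int xG'(x)\,dx=0$. Write $\hat F(\xi)=\int e^{i\xi x}dF(x)$, and define $\hat G$ likewise. Then for all $U>0$,
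$$
\sup|F-G|\le\frac1\pi\int_{-U}^U\frac{|\hat F(\xi)-\hat G(\xi)|}{|\xi|}\,d\xi+\frac{24\sup|G'|}{\pi U}.
$$

We discard invariant null sets without comment.

### 3.1. A scalar factorization

The functions $\lambda_\omega$ and $W_\omega$ are analytic, uniformly bounded, and equal to $1$ at $0$. By Schwarz's lemma we can decrease $\rho$ so that
$$
|\lambda_\omega-1|\le\tfrac12,\qquad |W_\omega-1|\le\tfrac12\qquad\text{on } |z|\le\rho .
$$
The principal logarithm $\Pi_\omega$ is then analytic there, with $|\Pi_\omega|\le\log2<1$.

Take $g=\mathbf 1$ in (A) and integrate against $\mu_{\theta^n\omega}$. By (1), on $|z|\le\rho$,
$$
M_{\omega,n}=e^{np_{\omega,n}}\,(W_{\theta^n\omega}+R_{\omega,n}),\qquad |R_{\omega,n}|\le C\delta^n. \tag{5}
$$
Here $R=R_{\omega,n}$ is analytic and $R(0)=0$. Since $|W_{\theta^{n+1}\omega}|\ge\frac12$, it follows that, uniformly on this disc,
$$
\frac{M_{\omega,n+1}}{M_{\theta\omega,n}}
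=\lambda_\omega\,\frac{W_{\theta^{n+1}\omega}+O(\delta^n)}{W_{\theta^{n+1}\omega}+O(\delta^n)}\longrightarrow\lambda_\omega,
\qquad
\frac{M_{\theta^{-n}\omega,n}}{\lambda_{\theta^{-n}\omega}\cdots\lambda_{\theta^{-1}\omega}}\longrightarrow W_\omega .
$$
Because $S_n^\omega$ is real and centered, each $M_{\omega,n}$ has real Taylor coefficients and is of the form $1+O(z^2)$. These properties pass to products, quotients and uniform limits. The first limit therefore gives them for $\lambda_\omega$, and then the second gives them for $W_\omega$. Thus
$$
\Pi_\omega(z)=O(z^2),\qquad W_\omega(z)=1+O(z^2),\qquad\text{with real Taylor coefficients.} \tag{6}
$$
This proves Theorem 1(i). It also shows that $q$ is analytic with $q(0)=v/2$. By the maximum principle, $|q|\le\rho^{-2}$ on $|z|\le\rho$.

By Cauchy's inequality, each Taylor coefficient of $\Pi_\omega$ or $W_\omega$ is a bounded function of $\omega$. Birkhoff's theorem and bounded convergence now give the following.

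> **(L)** Any fixed polynomial in the Taylor coefficients of $p$ and $W$ is bounded uniformly in $\omega$ and $n$. After $\omega$ is replaced by $\theta^{-n}\omega$, it converges almost surely and in every $L^\alpha$, $\alpha<\infty$. The limit is obtained by substituting $W_\omega$ for $W$ and the formal series $\sum_{l\ge2}\kappa_lz^l/l!$ for $p$. If the polynomial does not involve $W$, it has the same limit without the replacement.

### 3.2. Moments and coefficients

On the circle $|z|=\rho/\sqrt n$ we have $|np(z)|=|nz^2q(z)|\le1$. Hence, by Cauchy's inequality,
$$
|(e^{np}R)^{(k)}(0)|\le k!\,(\sqrt n/\rho)^k\,eC\delta^n\le c_k\delta^{n/2}.
$$
In the series $We^{np}=\sum_{s\ge0}n^sWp^s/s!$, the term of index $s$ is $O(z^{2s})$. So only $s\le m$ contribute to the $k$-th derivative at $0$. Differentiating (5) gives (2).

By (6), we have $W=1+O(z^2)$ and $p=\frac v2z^2+\frac{p'''(0)}6z^3+O(z^4)$. Therefore
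$$
[z^{2m}](Wp^m)=\Big(\frac v2\Big)^m,\qquad [z^{2m+1}](Wp^m)=m\Big(\frac v2\Big)^{m-1}\frac{p'''(0)}6 .
$$
These expressions do not involve $W$, so (L) gives both limits of the top coefficient $C^{(k)}(m)$. The other coefficients are uniformly bounded, so (2) gives $\gamma_{k,n}(\omega)=C^{(k)}_{\omega,n}(m)+O(1/n)$ uniformly in $\omega$. This proves (ii). By (L) again,
$$
C^{(k)}_{\theta^{-n}\omega,n}(s)\longrightarrow\frac{k!}{s!}\,[z^k]\bigg(W_\omega(z)\Big(\sum_{l\ge2}\frac{\kappa_lz^l}{l!}\Big)^s\bigg),
$$
which is (3) by the multinomial theorem. **Theorem 1 is proved.** ∎

Statement (L) also applies to each $b_{k,j}$. Moreover $w^{-1/2}\le\sqrt2/\sigma$. Since $\sigma^2$ is invariant, $w$ evaluated at $(\theta^{-n}\omega,n)$ tends to $\sigma^2(\omega)$. By (4) and bounded convergence, **Theorem 2(iii) follows.** ∎

### 3.3. One Cauchy estimate

**Proposition 3.** *Assume (A), and that $\sigma^2>0$ almost surely. Let $d\ge1$. For almost every $\omega$ there are $a,B>0$ such that, for all large $n$ and all $T\ge a$,*
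$$
\Delta_{n,d}\le B\bigg(n^{-(d+1)/2}+\frac1{T\sqrt n}+\int_{a<|t|\le T}|M_{\omega,n}(it)|\,\frac{dt}{|t|}\bigg). \tag{7}
$$

*Proof.* Fix $\omega$ with $v\to\sigma^2>0$, and take $n$ so large that $v\ge\sigma^2/2$. Put $c=\sigma^2/8$ and $a=\min(\rho/2,\,c\rho^3/4)$. We have $q(0)\ge2c$, and Schwarz's lemma gives $|q(z)-q(0)|\le2\rho^{-3}|z|$. Hence
$$
\operatorname{Re}q(z)\ge c\qquad\text{for }|z|\le2a. \tag{8}
$$

For a free parameter $u\ge0$, consider
$$
f_u(z)=W(z)e^{-uq(z)}=e^{-uv/2}\sum_{k\ge0}\Big(\sum_{j=0}^k b_{k,j}(-u)^j\Big)z^k. \tag{9}
$$
The second equality comes from expanding $e^{-u(q-q(0))}$. Let $f_{u,d}$ be the sum of the terms with $k\le d$.

By (8), $|f_u|\le2e^{-cu}$ on $|z|\le2a$. By Cauchy's inequality, the $k$-th Taylor term of $f_u$ has modulus at most $2e^{-cu}\,2^{-k}|z/a|^k$. If $|z|\le a$, sum this bound over $k>d$. If $|z|>a$, sum it over $k\le d$. In both cases $|z/a|^k\le|z/a|^{d+1}$, so
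$$
\big|f_u(z)\,1_{\{|z|\le a\}}-f_{u,d}(z)\big|\le4e^{-cu}\,|z/a|^{d+1}\qquad(z\in\mathbb C,\ u\ge0). \tag{10}
$$
The first term is read as $0$ when $|z|>a$.

Now set $z=it$ and $u=nt^2$. Then $f_u(z)=W(it)e^{np(it)}$ is the main term of (5), while $f_{u,d}(z)$ becomes
$$
g(t)=e^{-nvt^2/2}\sum_{k=0}^d\sum_{j=0}^k b_{k,j}\,n^j(it)^{k+2j}.
$$
For $|t|\le a$, (8) gives $|e^{np(it)}|\le e^{-cnt^2}$, and Schwarz's lemma gives $|R(it)|\le C\delta^n|t|/\rho$. So (5) and (10) yield
$$
\int_{\mathbb R}\big|M_{\omega,n}(it)\,1_{\{|t|\le a\}}-g(t)\big|\frac{dt}{|t|}
\le\int_{\mathbb R}\Big(\frac{4|t|^d}{a^{d+1}}+\frac{C\delta^n}\rho\Big)e^{-cnt^2}dt=O(n^{-(d+1)/2}). \tag{11}
$$

It remains to identify $g$. For $l\ge1$,
$$
\Big(-\frac d{dx}\Big)^l\Phi(x/\sqrt v)=-v^{-l/2}\,\mathrm{He}_{l-1}(x/\sqrt v)\,\varphi(x/\sqrt v).
$$
Since $w=v$ and $b_{0,0}=1$, definition (4) says that
$$
G_{n,d}(x)=\sum_{k=0}^d n^{-k/2}\sum_{j=0}^k b_{k,j}\Big(-\frac d{dx}\Big)^{k+2j}\Phi(x/\sqrt v).
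$$
Each application of $-d/dx$ multiplies the Fourier–Stieltjes transform by $i\xi$. Thus $\hat G_{n,d}(t\sqrt n)=g(t)$.

By (6), $G_{n,d}$ is real, $g(0)=1$ and $g'(0)=iW'(0)=0$. So Esseen's inequality applies to $G_{n,d}$ and the distribution function of $S_n^\omega/\sqrt n$. Also $\sup|G_{n,d}'|$ is bounded in $n$, because the $b_{k,j}$ are bounded and $v\ge\sigma^2/2$. Take $U=T\sqrt n$, substitute $\xi=t\sqrt n$, and use (11). This gives (7). ∎

**Proof of Theorem 2(i).** By (1), $|M_{\omega,n}(it)|\le\|\mathcal A_{it}^{\omega,n}\|_1$. Apply (B$_{d/2}$) to the countably many sets $\{1/j\le|t|\le j\}$, $j\in\mathbb N$. We get that almost surely, for every fixed $T$,
$$
\int_{a<|t|\le T}|M_{\omega,n}(it)|\,\frac{dt}{|t|}=o(n^{-(d+1)/2}). \tag{12}
$$
For $d=1$, (7) and (12) give $\limsup_n\sqrt n\,\Delta_{n,1}\le B/T$. Let $T\to\infty$. ∎

### 3.4. Counting visits

**Proof of Theorem 2(ii).** For $L\in\mathbb N$, let $\Gamma_L$ be the set on which $K_\omega$, $C_\omega$, $N_\omega$, $1/D_\omega$ and $1/\tau_\omega$ are all at most $L$. These sets cover $\Omega$.

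Almost every point of $\Gamma_L$ visits $\Gamma_L$ with positive frequency. Indeed, by Birkhoff's theorem the frequency is $\mathbb P(\Gamma_L\mid\mathcal I)$, and the invariant set $Z$ on which it vanishes satisfies
$$
\mathbb P(\Gamma_L\cap Z)=\int_Z\mathbb P(\Gamma_L\mid\mathcal I)\,d\mathbb P=0.
$$
So for almost every $\omega$ there are $L$ and $\beta>0$ such that $\omega\in\Gamma_L$ and, for all large $n$, at least $\beta n$ times $j\in[0,n)$ satisfy $\theta^j\omega\in\Gamma_L$.

Put $Q=L(d+1)$ and $\ell=\lfloor\beta n/Q\rfloor$. Number the visits $0,1,2,\dots$, so that visit $0$ occurs at time $0$. Divide $[0,n)$ into $Q$ consecutive blocks, beginning at the visits numbered $0,\ell,\dots,(Q-1)\ell$. Every block begins in $\Gamma_L$. Every block contains at least $\ell$ visits, and so has length at least $\ell$.

Let $T=\ell^{d/2}/L$, which is of order $n^{d/2}$, and take $n$ so large that $\ell\ge L$ and $T\ge a$. For $L\le|t|\le T$, hypothesis (C$_{d/2}$) bounds the norm of the operator product over each block by $L\ell^{-1/L}$. Hence, uniformly for these $t$,
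$$
|M_{\omega,n}(it)|\le\|\mathbf 1\|_{H_2^\omega}\,\|\mathcal A_{it}^{\omega,n}\|_2\le\|\mathbf 1\|_{H_2^\omega}\,(L\ell^{-1/L})^Q=O(n^{-(d+1)}).
$$
Use this $T$ in (7). The range $L\le|t|\le T$ contributes $O(n^{-(d+1)}\log n)$. The range $a<|t|\le L$ contributes $o(n^{-(d+1)/2})$, by (12). Finally, $1/(T\sqrt n)=O(n^{-(d+1)/2})$. ∎

This completes the proofs of both theorems.

## 4. Relation to the printed statements

This section is not used in the proofs. Apart from notation and evident misprints in indices, Theorems 1 and 2 contain every assertion of [H1, Theorems 2.2 and 2.5] except the three below. The numbering is that of the arXiv version, where the expansion is displayed after multiplication by $\sqrt{2\pi}$.

One example shows that all three corrections are necessary. Let $\Omega=\{1,2,\dots\}$, with $\mathbb P\{\omega\}$ proportional to $\omega^{-3/2}$, and let $\theta$ be the identity. Let $\mathcal E_\omega=[0,1]^{\mathbb N}$ with product Lebesgue measure, and put
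$$
S_n^\omega(y)=\sum_{j=1}^n\Big(y_j^{\,\omega}-\frac1{\omega+1}\Big).
$$
Let $H_1^\omega=H_2^\omega$ consist of the constants, and let $\mathcal A_z^\omega$ be multiplication by $\lambda_\omega(z)=M_{\omega,1}(z)$.

The summands are independent and bounded by $1$, so (A) holds with $h_\omega=\mathbf 1$ and $\nu_\omega=\mu_\omega$. They have a density, so $\sup_{|t|\ge a}|\lambda_\omega(it)|<1$ for every $a>0$. Thus Assumptions 2.1, 2.3 and 2.4 of [H1] hold in full, for every $r$.

Since $\int_0^1y^{k\omega}dy=1/(k\omega+1)$, we have $\sigma^2\sim1/(2\omega)$ and $\zeta\sim1/(3\omega)$ as $\omega\to\infty$. Here $v=\sigma^2>0$, and (4) gives
$$
P_{\omega,n,1}(x)=\frac{\zeta}{6\sigma^3}\Big(1-\frac{x^2}{\sigma^2}\Big).
$$

**(a) Vanishing coefficients.** Theorem 2.2(iii) of [H1] includes the clause $C^{(k)}_{\omega,n}(m-1)=C^{(k)}_{\omega,n}(1)=0$. For $k=2,3$ we have $m=1$, so the clause would force $\sigma^2=\zeta=0$. This fails in the example.

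For $k\ge4$ the clause is a normalization which can be imposed on (2). Absorb the terms in question into the top coefficient. This changes that coefficient by $O(1/n)$ and does not affect its limit.

**(b) The Gaussian weight.** The statement of Theorem 2.5 in [H1] multiplies the polynomials by $e^{-x^2/2}$. Its proof, like ours, produces $e^{-x^2/(2v)}$.

To see that the printed weight is wrong, restrict the example to a single large $\omega$. The base is then ergodic, $\sigma^2\ne1$ and $\zeta\ne0$. Suppose that polynomials $\tilde P_n$ of bounded degree gave a first-order expansion with the printed weight. Comparison with Theorem 2(i) would give
$$
\tilde P_n(x)\longrightarrow\frac{\zeta}{6\sigma^3}\Big(1-\frac{x^2}{\sigma^2}\Big)e^{(1-\sigma^{-2})x^2/2}\qquad\text{for every }x.
$$
This is impossible, because a pointwise limit of polynomials of bounded degree is a polynomial.

**(c) Uniform bounds over a non-ergodic base.** Theorem 2.5(iii) of [H1] asserts uniform boundedness and $L^\alpha$ convergence of the coefficients without a lower bound on $\sigma^2$. Such a bound is automatic over an ergodic base, but it cannot be omitted in general.

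In the example, Theorem 2(i) at $x=0$ forces the constant coefficient of any admissible first-order polynomial to converge to $\zeta/(6\sigma^3)$. This is of order $\sqrt\omega$, so it is neither bounded nor integrable. The coefficients $b_{k,j}$, by contrast, are uniformly bounded and converge as in (L) over every base.
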